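\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\id}{id}
\newcommand{\Ass}{\mathit{ass}}
\newcommand{\Lie}{\mathit{lie}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\End}{\mathcal{E}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sL}{\mathscr{L}_\infty}
\newcommand{\sA}{\mathscr{A}_\infty}
\newcommand{\g}{\mathfrak{g}}

\begin{document}
\begin{abstract}
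Chuang and Lazarev proved that Maurer-Cartan twisting comes from automorphisms of the operads, modular operads and $L_\infty$ algebras of formal vector fields that govern homotopy algebras with a chosen Maurer-Cartan element. We deduce their theorem from the substitution $z=y-x$ in an operad with two freely adjoined Maurer-Cartan elements. We also give short proofs of their homology computations for these operads.
\end{abstract}
\title{Maurer-Cartan twisting by a change of variable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}
Let $V$ be an $L_\infty$ or $A_\infty$ algebra. Its operations $m_n$ are the Taylor coefficients of a power series $m(u)$, and a \emph{Maurer-Cartan} (MC) element is an even solution of $d\xi+m(\xi)=0$. Expanding the series around such a solution gives a new structure of the same kind, the \emph{twisted} structure $m^\xi(u)=m(\xi+u)-m(\xi)$.

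Chuang and Lazarev \cite{CL} described the pairs $(m,\xi)$ in two ways: as algebras over dg operads $\sL$ and $\sA$, and as MC elements in certain $L_\infty$ algebras of formal vector fields. Their main result \cite[Theorems 4.6 and 4.7]{CL} says that $(m,\xi)\mapsto(m^\xi,-\xi)$ is induced by explicit automorphisms of these objects and of their cyclic and modular versions. The purpose of this paper is to prove that result, in all its cases, directly from the definitions.

The point at issue is compatibility with the differential. In \cite{CL} it is deduced from the theory of twisting for algebras, which rests on conjugating vector fields by $e^\xi$ \cite{CL0}. That theory is extended to a non-formal setting and then applied to the regular representations of truncations of the operad. Later work offers other routes to twisting. Dolgushev and Willwacher \cite{DW} encode it in coalgebra structures over the comonad $\Tw$ of \cite{Wil}. Dotsenko, Shadrin and Vallette \cite{DSV} obtain it as a gauge action, by integrating the pre-Lie algebra that controls curved structures. Laplante-Anfossi, Petr and Shende \cite{LPS1,LPS2} obtain it as the unit of an adjunction for operads under the curved $L_\infty$ or $A_\infty$ operad.

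Our argument takes place inside the operad and uses no representations, exponentials or curved structures. A sequence of odd operations $\mu$ satisfies the $L_\infty$ or $A_\infty$ identities if and only if the rule $dy=-\mu(y)$, for a free variable $y$, gives $d^2y=0$. Now if $dx=-m(x)$ and $dy=-m(y)$, then $z=y-x$ is again a free variable, and
\[
dz=-m^x(z),\qquad d^2z=d^2y-d^2x=0.
\]
Hence $m^x$ satisfies the identities.

The ingredients have a history. That twisting moves the origin is explained in \cite{CL0} and in the introduction to \cite{DSV}, and a translation of the adjoined variable also defines the comultiplication of $\Tw$ \cite{DW}. One direction of our criterion is essentially \cite[Lemma 2.2]{CL}; the other is close in spirit to \cite{LPS1}, where the curved operads are recovered from a single element of arity zero. That the difference of two MC elements is an MC element of the twisted structure appears in \cite{CL0} and \cite[Remark 4.2]{CL} as a consequence of twisting. The simplification comes from reversing this deduction: when one of the two elements is free, the statement about their difference proves the theorem.

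Section \ref{S:adjoin} contains the criterion and Section \ref{S:twist} the proof of the main result. In Section \ref{S:homology} we recover the homology computations \cite[Theorem 6.8, Corollary 6.11, Theorem 7.6]{CL}. Only that last section quotes substantial outside results, namely the Poincar\'e-Birkhoff-Witt theorem and the Koszul property of the Lie and associative operads.

\subsection{Notation and conventions}
Vector spaces are $\mathbb Z/2$-graded over a field $\kk$ of characteristic zero, $\Pi$ is parity reversion, and the Koszul sign rule is in force. Operads are non-unital and may have operations of arity zero. For a dg vector space $W$ we put $\End(W)(n)=\Hom(W^{\otimes n},W)$, $n\geq0$. A \emph{formal cdga} is an algebra $A=\kk\oplus A_+$, where $A_+$ is an inverse limit of finite-dimensional nilpotent commutative dg algebras. Tensor products with $A_+$ are completed, and maps between completed objects are continuous.

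We write $\sO[[x]]$ for the result of freely adjoining to an operad $\sO$ an even operation $x$ of arity zero and completing with respect to the degree in $x$. When two variables are adjoined we complete with respect to their total degree.

Two cases are treated simultaneously. In the \emph{Lie case} operads are symmetric and $c_n=1/n!$. In the \emph{associative case} they are non-symmetric and $c_n=1$. As in \cite{CL}, cyclic operads are understood to be anticyclic and modular operads carry the corresponding twist \cite{GeK,GK}. An $n$-ary operation in a cyclic operad has $n+1$ legs; we call it \emph{cyclic} if it is invariant under all permutations of the legs in the Lie case, and under their rotations in the associative case. If $V$ has an inner product, then $f\in\End(\Pi V)(n)$ is cyclic when the form $\langle f(w_1,\ldots,w_n),w_0\rangle$ has this symmetry.

\subsection{Series of operations}
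A \emph{series} in an operad $\sO$ is a sequence $f=(f_n)_{n\geq1}$ with $f_n\in\sO(n)$; in the Lie case $f_n$ is required to be $S_n$-invariant. For an even element $u\in\sO(0)$ put
\[
f(u)=\sum_{n\geq1}c_nf_n(u,\ldots,u).
\]
The elements that we substitute into series are either linear combinations of adjoined variables or have coefficients in $A_+$, so all sums converge.

\begin{defi}\label{D:series}
Let $f,g$ be series and let $\xi\in\sO(0)$ be even. The series $f\circ g$ and $f^\xi$ are defined as follows.
\begin{enumerate}
\item In the Lie case, with $\Sh$ denoting the set of shuffles,
\[
(f\circ g)_n=\sum_{k+l=n+1}\ \sum_{\sigma\in\Sh(l,k-1)}\sigma(f_k\circ_1g_l),\qquad
f^\xi_n=\sum_{i\geq0}\frac1{i!}f_{n+i}(\xi^{\otimes i},-,\ldots,-).
\]
\item In the associative case,
\[
(f\circ g)_n=\sum_{k+l=n+1}\sum_{i=1}^kf_k\circ_ig_l,\qquad
f^\xi_n=\sum_{i_0,\ldots,i_n\geq0}f_{n+i_0+\cdots+i_n}(\xi^{\otimes i_0},-,\xi^{\otimes i_1},\ldots,-,\xi^{\otimes i_n}).
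\]
\end{enumerate}
\end{defi}

These are the usual formulas for the Gerstenhaber product and for twisting. By multilinearity they give
\begin{align}
(f\circ g)(u)&=\sum_{k\geq1}c_k\sum_{i=1}^kf_k\big(u^{\otimes i-1},g(u),u^{\otimes k-i}\big),\label{E:circ}\\
f^\xi(u)&=f(\xi+u)-f(\xi).\label{E:shift}
\end{align}
In the Lie case the coefficients in both identities agree because $\frac1{(p+q)!}\binom{p+q}{p}=\frac1{p!\,q!}$.

\begin{lem}\label{L:series}\
\begin{enumerate}
\item A series $f$ in $\sO$ is determined by the element $f(y)\in\sO[[y]](0)$.
\item If all components of $f$ are cyclic, then so are all components of $f^\xi$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Regard the copies of $y$ as inputs. In the associative case the part of $f(y)$ of degree $n$ in $y$ is then $f_n$. In the Lie case it is the class of $f_n/n!$ in $\sO(n)_{S_n}$, and invariants inject into coinvariants in characteristic zero.

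(2) In the Lie case, attaching $\xi$ to some legs of a totally symmetric operation leaves it symmetric in the others. In the associative case, place the $n+1$ legs of $f^\xi_n$ on a circle. The summand indexed by $(i_0,\ldots,i_n)$ has $i_j$ copies of $\xi$ in the $j$th gap. Since the components of $f$ are cyclic, a rotation by one step takes it to the summand indexed by $(i_1,\ldots,i_n,i_0)$. No signs arise, as $\xi$ is even.
\end{proof}

\section{Adjoining an MC element to an operad}\label{S:adjoin}
We recall the operads of \cite{CL} and prove the criterion announced in the introduction.

\begin{defi}\label{D:operads}
Let $L_\infty$ (in the Lie case) and $A_\infty$ (in the associative case) be the operads freely generated by the components of an odd series $m=(m_1,m_2,\ldots)$. Put $\sL=L_\infty[[x]]$ and $\sA=A_\infty[[x]]$, with the odd derivation $d$ given by
\begin{equation}\label{E:d}
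dm=-m\circ m,\qquad dx=-m(x).
\end{equation}
From now on $\sP$ denotes either of $\sL$ and $\sA$.
\end{defi}

In \cite{CL} both formulas \eqref{E:d} have the opposite sign; ours are chosen to match the MC equation. The substitution $m\mapsto-m$ converts one convention into the other and leaves the formulas for the twisting automorphism unchanged.

\begin{lem}\label{L:test}
Let $\mu$ be an odd series in $\sP$, and extend $d$ to a derivation of $\sP[[y]]$ by $dy=-\mu(y)$. Then $d\mu+\mu\circ\mu=0$ if and only if $d^2y=0$.
\end{lem}
\begin{proof}
Since $\mu$ is odd, the Leibniz rule and \eqref{E:circ} give
\[
-d^2y=d\big(\mu(y)\big)=(d\mu)(y)-\sum_{k\geq1}c_k\sum_{i=1}^k\mu_k\big(y^{\otimes i-1},dy,y^{\otimes k-i}\big)=(d\mu+\mu\circ\mu)(y).
\]
Now apply Lemma \ref{L:series}(1).
\end{proof}

\begin{cor}\label{C:square}
The derivation $d$ of $\sP$ has square zero.
\end{cor}
\begin{proof}
Taking $\mu=m$ gives $d^2y=0$, and setting $y=x$ gives $d^2x=0$. The derivation $d^2$ kills $y$, hence also $dy=-m(y)$. Thus $(d^2m)(y)=0$, and so $d^2m=0$.
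\end{proof}

Let $A$ be a formal cdga and $V$ a dg vector space. An \emph{$A$-linear $\sP$ algebra} structure on $V$ is a map of dg operads $\sP\to A_+\otimes\End(\Pi V)$. As $\sP$ is free, such a map amounts to the images $\mu$ and $\xi$ of $m$ and $x$, subject to
\begin{equation}\label{E:pair}
d\mu+\mu\circ\mu=0,\qquad d\xi+\mu(\xi)=0.
\end{equation}
These equations say that $\mu$ is an $A$-linear $L_\infty$ or $A_\infty$ structure and that $\xi$ is an MC element for it. We call $(\mu,\xi)$ an \emph{MC pair}.

The operad $\sP$ is made cyclic by declaring the $m_n$ to be cyclic. Its modular closure $\overline{\sP}$ is the completed free modular operad on these cyclic generators and the one-legged generator $x$, with differential \eqref{E:d}. Its $A$-linear algebras are therefore the MC pairs in which $\mu$ is cyclic.

\section{Twisting automorphisms}\label{S:twist}
\subsection{Automorphisms of the operads}
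The following is \cite[Theorem 4.7]{CL}.

\begin{theorem}\label{T:operads}
Let $\sP$ be $\sL$ or $\sA$, and let $A$ be a formal cdga.
\begin{enumerate}
\item The formulas
\[
\tw(x)=-x,\qquad\tw(m_n)=m_n^x
\]
define an automorphism of the dg operad $\sP$, with $\tw^2=\id$. If an $A$-linear $\sP$ algebra is given by the pair $(\mu,\xi)$, then its pullback along $\tw$ is given by $(\mu^\xi,-\xi)$.
\item The same formulas define an automorphism of the dg modular operad $\overline{\sP}$, with the same effect on its $A$-linear algebras.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The formulas do not lower the degree in $x$, so they define a continuous endomorphism of the graded operad $\sP$. Adjoin a variable $y$ with $dy=-m(y)$; then $d^2y=0$ by Lemma \ref{L:test}. Put $z=y-x$, so that $\sP[[y]]=\sP[[z]]$. By \eqref{E:shift},
\[
dz=-m(x+z)+m(x)=-m^x(z),\qquad d^2z=d^2y-d^2x=0.
\]
Lemma \ref{L:test}, applied to the variable $z$, yields the first of the equations
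\[
dm^x=-m^x\circ m^x,\qquad d(-x)=-m^x(-x).
\]
The second holds because $m^x(-x)=m(0)-m(x)=dx$. Together they say that $\tw$ commutes with $d$ on the generators, and hence everywhere.

Next, $\tw^2$ fixes $x$ and sends $m$ to $(m^x)^{-x}$. This series is $m$ by Lemma \ref{L:series}(1), since
\[
(m^x)^{-x}(y)=m^x(y-x)-m^x(-x)=m(y).
\]
Finally, an operad map that takes $(m,x)$ to $(\mu,\xi)$ takes $(m^x,-x)$ to $(\mu^\xi,-\xi)$.

(2) The operations $m_n^x$ are cyclic by Lemma \ref{L:series}(2), so the formulas define an endomorphism of the graded modular operad $\overline{\sP}$. The remaining assertions need only be checked on generators, which was done in (1).
\end{proof}

\begin{rem}
The fact that $(\mu^\xi,-\xi)$ is again an MC pair is an input to the proof in \cite{CL}. Here it is a consequence of the theorem.
\end{rem}

\subsection{Automorphisms of the $L_\infty$ algebras of formal vector fields}
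Let $V$ be a dg vector space. The series in $\End(\Pi V)$ form a dg Lie algebra under the graded commutator of $\circ$, denoted by $\mathfrak c(V)$ in the Lie case and by $\mathfrak a(V)$ in the associative case. These are the commutative and the noncommutative formal vector fields on $\Pi V$ vanishing at the origin, written in terms of their Taylor coefficients. If $V$ has an inner product, the cyclic series form the subalgebras $\mathfrak{cs}(V)$ and $\mathfrak{as}(V)$ of symplectic vector fields.

Let $\g$ be any of these four algebras. For $f\in\g$, $w_1,\ldots,w_r\in\Pi V$ and $n\geq0$ define an $n$-ary operation $f[w_1,\ldots,w_r]_n$ as follows. In the Lie case it is $f_{r+n}(w_1,\ldots,w_r,-,\ldots,-)$. In the associative case it is the sum over all ways of placing $w_1,\ldots,w_r$, in any order, into $r$ of the inputs of $f_{r+n}$. In both cases
\begin{equation}\label{E:taylor}
f(\xi)=\sum_{r\geq1}\frac1{r!}f[\xi^{\otimes r}]_0,\qquad f^\xi_n=\sum_{r\geq0}\frac1{r!}f[\xi^{\otimes r}]_n\quad(n\geq1).
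\end{equation}

\begin{defi}
The $L_\infty$ algebra $\tilde\g$ is the dg vector space $\g\oplus V$ whose only operations, up to symmetry, are the parity shift of the bracket of $\g$ and the maps
\[
(\Pi f,w_1,\ldots,w_r)\mapsto f[w_1,\ldots,w_r]_0,\qquad r\geq1.
\]
\end{defi}

These are the algebras of \cite[Section 3.2]{CL}. An even element of $A_+\otimes\Pi\tilde\g$ is a pair $(\mu,\xi)$ with $\mu\in A_+\otimes\g$ odd and $\xi\in A_+\otimes\Pi V$ even. By \eqref{E:taylor} its MC equation is \eqref{E:pair}; let $\MC(\tilde\g,A)$ be the set of solutions.

The operations of $\tilde\g$ are encoded by the odd derivation $D$ of $R=\hat S(\Pi\tilde\g)^*$ for which the tautological element $\zeta\in R_+\otimes\Pi\tilde\g$ satisfies \eqref{E:pair} with $d=D+d_V$. Thus $\zeta$ defines a map $\sP\to R_+\otimes\End(\Pi V)$ intertwining $d$ and $D+d_V$. By Corollary \ref{C:square}, $D^2=(D+d_V)^2$ kills $\zeta$, so $D^2=0$ and $\tilde\g$ is indeed an $L_\infty$ algebra. By construction the formal cdga $(R,D)$ represents the functor $\MC(\tilde\g,-)$, and its automorphisms are by definition the $L_\infty$ automorphisms of $\tilde\g$.

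We can now derive \cite[Theorem 4.6]{CL}. The passage from the functor to $\tilde\g$ by the Yoneda lemma is the same as there.

\begin{theorem}\label{T:fields}
Let $\g$ be one of $\mathfrak c(V)$, $\mathfrak{cs}(V)$, $\mathfrak a(V)$, $\mathfrak{as}(V)$.
\begin{enumerate}
\item The rule $(\mu,\xi)\mapsto(\mu^\xi,-\xi)$ is an automorphism of the functor $\MC(\tilde\g,-)$. It is induced by an $L_\infty$ automorphism $\tw$ of $\tilde\g$ whose only non-zero components, up to symmetry, are
\[
\tw_1(w)=-w,\qquad
\tw_{r+1}(\Pi f,w_1,\ldots,w_r)=\Pi\big(f[w_1,\ldots,w_r]_n\big)_{n\geq1}\quad(r\geq0),
\]
where $f\in\g$ and $w,w_i\in\Pi V$.
\item The automorphisms for $\mathfrak{cs}(V)$ and $\mathfrak{as}(V)$ are the restrictions of those for $\mathfrak c(V)$ and $\mathfrak a(V)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{T:operads}(1) and Lemma \ref{L:series}(2) the rule is an involution of $\MC(\tilde\g,A)$. It is natural in $A$, so it comes from an involution of $(R,D)$. The components of the latter are the unique symmetric multilinear maps such that
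\[
\sum_{k\geq1}\frac1{k!}\tw_k(\zeta,\ldots,\zeta)=(\mu^\xi,-\xi)
\]
for the tautological element $\zeta=(\mu,\xi)$. For the maps in the statement, $\mu$ can occupy any of the $r+1$ arguments of $\tw_{r+1}$. The left-hand side therefore has entries $\sum_{r\geq0}\frac1{r!}\mu[\xi^{\otimes r}]_n$ and $-\xi$, and \eqref{E:taylor} proves (1). Part (2) follows because the formulas are the same.
\end{proof}

\section{Homology of the operads}\label{S:homology}
Let $l_\infty$ and $a_\infty$ be the quotients of $L_\infty$ and $A_\infty$ by $m_1$. Dividing further by all $m_n$ with $n\geq3$ and by the Jacobiator, respectively the associator, of $m_2$ gives the operads $\Lie$ and $\Ass$. Their actions on $\Pi V$ are Lie and associative structures on $V$.

Let $\sO$ be one of these four operads. Then $\sO_{\MC}$ denotes $\sO[[x]]$ with $dx=-m(x)$; it is a quotient of $\sP$. An odd unary operation $a$ defines the inner derivation
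\[
\delta_a(p)=a\circ_1p-(-1)^{|p|}\sum_ip\circ_ia.
\]
Willwacher's operad $\Tw\sO$, in the form given in \cite[Section 7]{CL}, is obtained from $\sO_{\MC}$ by adding $\delta_\alpha$ to the differential, where $\alpha$ is the image of $m_1^x-m_1$. Both operads project onto $\sO$ by $x\mapsto0$. The twisting automorphism identifies them.

\begin{prop}\label{P:iso}
For $\sO=l_\infty,a_\infty,\Lie,\Ass$ the automorphism $\tw$ induces an isomorphism of dg operads $\sO_{\MC}\cong\Tw\sO$ commuting with the projections onto $\sO$.
\end{prop}
\begin{proof}
Let $\sQ\subset\sP$ be the closed graded suboperad generated by $x$ and the $m_n$ with $n\geq2$. For each such generator $p$, the terms of $dp$ involving $m_1$ add up to $-\delta_{m_1}(p)$. Hence for $\sO=l_\infty,a_\infty$ we have
\[
\sO_{\MC}=(\sQ,\,d+\delta_{m_1}),\qquad\Tw\sO=(\sQ,\,d+\delta_{m_1^x}).
\]
The involution $\tw$ preserves $\sQ$, commutes with $d$, sends $m_1$ to $m_1^x$ and is the identity modulo $x$. This settles these two cases. For $\Lie$ and $\Ass$ one divides $\sQ$ by the closed ideal $I$ generated by the relations listed above. Since $\tw(m_n)\equiv m_n$ modulo $I$ for all $n\geq2$, this ideal is preserved by $\tw$.
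\end{proof}

\begin{theorem}\label{T:homology}\
\begin{enumerate}
\item The operads $\sL$ and $\sA$ have zero homology.
\item For $\sO=l_\infty,a_\infty,\Lie,\Ass$ the inclusion $\sO\to\sO_{\MC}$ and the projection $\Tw\sO\to\sO$ are quasi-isomorphisms.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Define $h$ on trees by $h(m_1\circ_1p)=-p$ for $p\in\sP$, and by $h(q)=0$ if $q$ is not of this form, that is, if $q=m_1$ or the root vertex of $q$ is not $m_1$. This map preserves the degree in $x$, so it extends to the completion. By \eqref{E:d}, for such a tree $q$ the only term of $dq$ not killed by $h$ is $-m_1\circ_1q$. Thus $(hd+dh)q=q$. Also
\[
(hd+dh)(m_1\circ_1p)=h(-m_1\circ_1m_1\circ_1p-m_1\circ_1dp)-dp=m_1\circ_1p.
\]
Hence $hd+dh=\id$.

(2) The inclusion is a section of the projection $\sO_{\MC}\to\sO$. By Proposition \ref{P:iso} it therefore suffices to show that the kernel $K_\sO$ of this projection is acyclic.

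Let $\mathfrak f$ and $T=U\mathfrak f$ be the free Lie and the free associative algebra on $a_1,\ldots,a_n$ and an odd generator $t$, with $da_i=0$ and $dt=-t^2=-\frac12[t,t]$. For a fixed order of the $a_i$, the monomials $t^{i_0}a_1t^{i_1}\cdots a_nt^{i_n}$ span a copy of the complex $\kk[t]^{\otimes(n+1)}$. As $dt^{2j-1}=-t^{2j}$, the homology of $\kk[t]$ is $\kk$. By the K\"unneth formula, the part of $T$ that is multilinear in the $a_i$ and of positive degree in $t$ is acyclic.

The same then holds for $\mathfrak f$. Indeed, by the Poincar\'e-Birkhoff-Witt theorem \cite[Appendix B]{Qui} the symmetrization map $S\mathfrak f\to U\mathfrak f$ is an isomorphism of complexes. It preserves the degree in each generator, so it exhibits $\mathfrak f$ as a direct summand of $T$ compatibly with these degrees. After parity reversion, with $t$ corresponding to $x$, the complexes $K_{\Lie}(n)$ and $K_{\Ass}(n)$ are the completions of these acyclic parts of $\mathfrak f$ and $T$ (with the order of the $a_i$ fixed for $\Ass$). They remain acyclic because $d$ is homogeneous in $t$.

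Finally, $\Lie$ and $\Ass$ are Koszul, meaning that $l_\infty\to\Lie$ and $a_\infty\to\Ass$ are quasi-isomorphisms \cite{GiK}. Filter the maps $K_{l_\infty}(n)\to K_{\Lie}(n)$ and $K_{a_\infty}(n)\to K_{\Ass}(n)$ by the degree $k$ in $x$. Apart from the identity on $\kk x$, the graded pieces are $l_\infty(n+k)_{S_k}\to\Lie(n+k)_{S_k}$ and finite sums of copies of $a_\infty(n+k)\to\Ass(n+k)$. These are quasi-isomorphisms and the filtrations are complete, so $K_{l_\infty}$ and $K_{a_\infty}$ are acyclic as well.
\end{proof}

\begin{rem}
The homotopy in (1) is modelled on the standard contraction of the bar construction of a unital algebra, and it replaces the study of the hat construction in \cite[Section 5]{CL}. In (2), the filtration argument is that of \cite{CL}, where an isomorphism $\sO_{\MC}\cong\Tw\sO$ is also used for the strict operads $\Lie$ and $\Ass$. Passing to the enveloping algebra is a standard device going back to Quillen \cite{Qui}; here it avoids the choice of a basis in the free Lie algebra. For the adjunction of MC elements to dg Lie algebras see \cite{LM}, and for larger classes of operads with $\Tw\sO\simeq\sO$ see \cite{DW,LPS2}.
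\end{rem}

\end{document}
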